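\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{leftmargin=3em,label=\rm{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\tO}{\widetilde O}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The generalized derivative NLS on $\T$]{Well-posedness of the generalized derivative NLS on $\T$ down to $H^{2/3}$}
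\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized derivative nonlinear Schr\"odinger equation on the circle is locally well-posed in $H^s$, $2/3\le s<2$, for every real power $\sigma>1$. The case $s=1$ answers a question of Hayashi, Ozawa and Visciglia, whose continuation and global existence theorems we extend to rough data. The key is an $L^2$ Lipschitz estimate modulo translations. The exponent $2/3$ is optimal for this estimate: below it, a resonant instability rules out Lipschitz dependence between any two Sobolev norms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the periodic Cauchy problem
\begin{equation}\label{eq:main}
i\pt_tu+\pt_x^2u+i|u|^{2\sigma}\pt_xu=0,\qquad u(0)=\varphi,\qquad (t,x)\in\R\times\T,\quad\sigma>1,
\end{equation}
where $\T=\R/2\pi\Z$ carries the normalized measure. Other periods reduce to this one by the scaling $u\mapsto\lambda^{1/(2\sigma)}u(\lambda^2t,\lambda x)$. Regular solutions conserve the $L^2$ norm, the momentum and the energy,
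\[
\cP(u)=\Im\int_\T\bar u\,\pt_xu,\qquad
\mathcal E(u)=\frac12\int_\T|\pt_xu|^2+\frac1{2\sigma+2}\Im\int_\T|u|^{2\sigma}\bar u\,\pt_xu .
\]

For $\sigma=1$ the equation is gauge equivalent to the integrable derivative NLS. That equation is locally well-posed in $H^{1/2}(\T)$ by Herr \cite{Herr}, and globally well-posed in $H^1(\T)$ by Bahouri and Perelman \cite{BP}. For $\sigma>1$ the $H^1$ theory on the line is in \cite{HO16}, but less is known on the circle. Ambrose and Simpson \cite{AS} constructed solutions in $L^\infty_tH^1$, without uniqueness, and developed the local theory in $H^2$. Hayashi, Ozawa and Visciglia \cite{HOV} proved that an $H^2$ solution continues as long as its $H^1$ norm is bounded, and hence is global if this norm is initially small. They left well-posedness in $H^1(\T)$ open. The closest low regularity results we know concern the periodic generalized Benjamin--Ono equation, which has the same order of dispersion and the same derivative loss. It is well-posed in $H^1$ by Molinet and Ribaud \cite{MR}, and in $H^{3/4}$ for entire nonlinearities by Molinet and Tanaka \cite{MT,MT2}.

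Let $X_T$ be the space of $u\in C([0,T],H^{2/3})$ whose Littlewood--Paley pieces satisfy $\sum_KK^{4/3}\|u_K\|_{L^\infty([0,T],L^2)}^2<\infty$. It contains every solution in $L^\infty([0,T],H^s)$ with $s>2/3$. We set
\begin{equation}\label{eq:frame}
\tilde u(t,x)=u\Bigl(t,x+\int_0^t\!\!\int_\T|u|^{2\sigma}\Bigr).
\end{equation}
Results are stated for positive times. Negative times follow from the symmetry $u\mapsto\bar u(-t,-x)$.

\begin{theorem}\label{thm:wp}
Let $\sigma>1$, $2/3\le s\le2$ and $\varphi\in H^s(\T)$. There are $T>0$ and a neighborhood $\mathcal U$ of $\varphi$ in $H^{2/3}$ with the following properties.
\begin{enumerate}
\item Each datum in $\mathcal U\cap H^s$ gives a solution of \eqref{eq:main} in $C([0,T],H^s)\cap X_T$, which is unique in $X_T$. If $s<2$, the solution map is continuous from $\mathcal U\cap H^s$ to $C([0,T],H^s)$.
\item Any two solutions with data in $\mathcal U$ satisfy
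\begin{equation}\label{eq:lip}
\sup_{0\le t\le T}\|\tilde u(t)-\tilde v(t)\|_{L^2}\le C\|u(0)-v(0)\|_{H^{1/2}}.
\end{equation}
\item If $2/3<r\le s$, then $T$ can be chosen to depend only on a bound for $\|\varphi\|_{H^r}$.
\end{enumerate}
\end{theorem}

In particular, uniqueness is unconditional for $s>2/3$. The next statement contains Theorem 1.1 and Corollary 1.2 of \cite{HOV}, where $s=2$.

\begin{corollary}\label{cor:global}
Let $2/3<s\le2$, and let $u\in C([0,T_{\max}),H^s)$ be a maximal solution.
\begin{enumerate}
\item If $T_{\max}<\infty$, then $\|u(t)\|_{H^r}\to\infty$ as $t\uparrow T_{\max}$ for every $r\in(2/3,s]$. If also $s\ge1$, then $\|u(t)\|_{L^p}\to\infty$ for every $p>2\sigma$.
\item There is $\delta>0$ such that $T_{\max}=\infty$ whenever $s\ge1$ and $\|\varphi\|_{H^1}<\delta$.
\end{enumerate}
\end{corollary}

The case $\sigma=1$ suggests that \eqref{eq:lip} should persist near all points of $H^{1/2}$. For $\sigma>1$ this is false, however strong the norm on the right and however weak the norm on the left.

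\begin{theorem}\label{thm:ill}
Let $\sigma>1$, and let $\rho>0$ be a constant.
\begin{enumerate}
\item There are solutions $u^M,v^M\in C([0,1],H^2)$ of \eqref{eq:main} whose data are trigonometric polynomials converging to $\rho$ in $H^s$ for every $s<2/3$, and such that for all $t\in(0,1]$ and $k\ge0$,
\[
\lim_{M\to\infty}\frac{\inf_{\theta,y\in\R}\|u^M(t)-e^{i\theta}v^M(t,\cdot+y)\|_{H^{-k}}}{\|u^M(0)-v^M(0)\|_{H^k}}=\infty .
\]
\item There are solutions $u^K\in C(\R,H^2)$ such that $u^K(0)\to\rho$ in $H^s$ for every $s<1/2$, while $\int_\T u^K(t)\to\rho\exp(-i\sigma\rho^{2\sigma-2}t)$. So the flow is discontinuous at $\rho$ in these spaces.
\end{enumerate}
\end{theorem}

Thus $2/3$ is the exact threshold for well-posedness with the estimate \eqref{eq:lip}. We do not decide whether a merely continuous flow exists for $1/2\le s<2/3$, nor whether solutions can blow up.

Theorem \ref{thm:wp} rests on one $L^2$ estimate for the difference of two solutions. Applied to a solution and its translates in space and time, it also gives all the a priori bounds. The main difficulty is the interaction of two high frequencies with a low frequency output. We control the mean of this output by conservation of momentum, and the remainder by a local conservation law. Since $|u|^{2\sigma}$ has limited smoothness, we never expand it. We split the coefficients in space-time frequency, using only that they are Lipschitz functions of the solutions.

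Several tools are borrowed. Estimates on frequency-dependent time intervals come from \cite{BGT,KT}, and their bilinear form from \cite{Hani,MT2}. The use of modulations inside an energy estimate follows \cite{MV,MT}. The gauge transform goes back to \cite{HO92,Herr}, and frequency-localized versions appear in \cite{Tao,PT}. For frequency envelopes see \cite{Tao}, and for the approximation of data see \cite{BS}.

Section \ref{sec:diff} proves the difference estimate, and Section \ref{sec:wp} deduces Theorem \ref{thm:wp} and Corollary \ref{cor:global}. Theorem \ref{thm:ill} is proved in Section \ref{sec:ill}. Section \ref{sec:heur} explains the exponent $2/3$ informally. Appendix \ref{sec:mom} shows that rough solutions conserve momentum.

\subsection*{Notation}
We write $\pt=\pt_x$, $\cL=\pt_t-i\pt^2$ and $a(z)=|z|^{2\sigma}$. The symbols $\int$ and $\iint$ denote integrals over $\T$ and $\R\times\T$. We put $F^\circ=F-\int F$, and $\pt^{-1}F^\circ$ is the primitive of mean zero. In $L^pL^q$ the first exponent refers to $t\in\R$.

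Fix an even $\phi\in C_c^\infty(-2,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. For dyadic $N\ge1$, let $P_{\le N}$ have symbol $\phi(\xi/N)$, let $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and put $f_N=P_Nf$. For dyadic numbers, $M\sim N$ means $1/4\le M/N\le4$. The function $F^{\le\lambda}$ is obtained from $F$ by the multiplier $\phi(\tau/\lambda^2)\phi(\xi/\lambda)$, and $F^{>\lambda}=F-F^{\le\lambda}$. The \emph{modulation} is $|\tau+\xi^2|$, and $Q_\mu$ has symbol $1-\phi((\tau+\xi^2)/\mu)$.

For $y=(y_0,y_1)\in\R^2$ we set $|y|=|y_0|^{1/2}+|y_1|$ and $\Delta_yF=F(\cdot+y)-F$. Operators such as $N^{-1}\pt P_N$ have kernels bounded in $L^1$, so they preserve estimates that are uniform under translation. We use this fact without comment.

\section{The difference estimate}\label{sec:diff}

The change of variables \eqref{eq:frame} preserves $X_T$ and turns \eqref{eq:main} into
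\begin{equation}\label{eq:norm}
\cL u=-a(u)^\circ\,\pt u .
\end{equation}

\begin{definition}
An \emph{envelope} is a sequence $c=(c_K)\in\ell^2$, indexed by dyadic numbers, with $c_K\ge K^{-1/24}$ and $c_K\le\max(K/N,N/K)^{1/24}c_N$. We put $c_\lambda=c_N$ for $N\le\lambda<2N$. The envelope \emph{controls} $u\in X_T$ if $\|u_K\|_{L^\infty([0,T],L^2)}\le K^{-2/3}c_K$ for all $K$.
\end{definition}

Every $u\in X_T$ is controlled by some envelope.

\begin{proposition}\label{prop:key}
For each $R>0$ there is $\eta\in(0,1)$, and for each $K_0$ there is then $T_0\in(0,1]$, with the following property. Let $T\le T_0$, and let $u,v\in X_T$ solve \eqref{eq:norm}. If both are controlled by an envelope with $\|c\|_{\ell^2}\le R$ and $\sum_{K\ge K_0}c_K^2\le\eta^2$, then
\[
\|u-v\|_{L^\infty([0,T],L^2)}\le2\|u(0)-v(0)\|_{L^2}+|\cP(u(0))-\cP(v(0))| .
\]
\end{proposition}

In this section $T\le1$, and $u,v$ are solutions controlled by $c$ with $\|c\|_{\ell^2}\le R$. Implicit constants depend only on $\sigma$ and $R$. The letters $f,f'$ stand for $u$ or $v$, and $\|\cdot\|$, $\|\cdot\|_I$ are the norms of $L^2(\R\times\T)$, $L^2(I\times\T)$.

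We extend $u,v$ to all times by the free flow, so that $\cL f=-\chi a(f)^\circ\pt f$ with $\chi=1_{[0,T]}(t)$. Since $a(f)$ is bounded in $H^{2/3}\subset L^\infty$,
\begin{equation}\label{eq:Lf}
\|\cL f_K\|_{L^\infty L^2}\les K^{1/3}c_K .
\end{equation}
Indeed, $\pt f_N$ contributes $K^{1/3}c_K$ if $N\sim K$. By Bernstein's inequality it contributes $K^{-2/3}N^{5/6}$ for smaller $N$ and $K^{1/2}N^{-1/3}$ for larger $N$.

\subsection{Short-time estimates}
For an interval $I$, put $n_I(g)=\|g\|_{L^\infty(I,L^2)}+\|\cL g\|_{L^1(I,L^2)}$.

\begin{lemma}\label{lem:free}
If $|I|\le1$, then $\|g_1g_2\|_I\les|I|^{1/4}n_I(g_1)n_I(g_2)$. If the spatial frequencies of $g_1$ and $g_2$ are at distance $\gtrsim|I|^{-1}$, then $|I|^{1/4}$ can be replaced by $|I|^{1/2}$.
\end{lemma}

\begin{proof}
By Duhamel's formula it suffices to treat free solutions with data of norm one. We use the counting argument of \cite{Bou}. Multiply by a function of $t$ which is at least $1$ on $I$ and whose Fourier transform is $O(|I|)$ and supported in $|\tau|\les|I|^{-1}$. By Plancherel and Cauchy--Schwarz, $\|g_1g_2\|_I^2\les|I|\,\mathcal N$. Here $\mathcal N$ is the largest number of frequency pairs with $\xi_1+\xi_2$ given and $\xi_1^2+\xi_2^2$ in an interval of length $O(|I|^{-1})$. Since $2(\xi_1^2+\xi_2^2)=(\xi_1+\xi_2)^2+(\xi_1-\xi_2)^2$, we have $\mathcal N\les|I|^{-1/2}$ in general and $\mathcal N\les1$ in the second case.
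\end{proof}

Let $\Lambda\ge\max(M,N)$ and $|I|\gtrsim1/\Lambda$. Covering $I$ by intervals of length $1/\Lambda$ and using \eqref{eq:Lf}, we obtain, uniformly over translates of both factors,
\begin{equation}\label{eq:ff}
\|f_Mf'_N\|_I\les|I|^{1/2}\Lambda^{1/4}(MN)^{-2/3}c_Mc_N .
\end{equation}
The factor $\Lambda^{1/4}$ can be dropped if $M\not\sim N$ and $\Lambda\les\max(M,N)$.

For $\lambda\ge1$, set $m_\lambda(y)=\lambda^3(1+\lambda|y|)^{-10}$ and
\[
\Gamma_\lambda=\lambda^{-2/3}c_\lambda+\int_{\R^2}m_\lambda(y)\bigl(|\Delta_yu|+|\Delta_yv|\bigr)dy,\qquad
\chi_\lambda=\int_{\R^2}m_\lambda(y)|\Delta_y\chi|\,dy .
\]

\begin{lemma}\label{lem:Gamma}
We have $\|\Gamma_\lambda\|_{L^\infty L^2}\les\lambda^{-2/3}c_\lambda$ and $\|\chi_\lambda\|_{L^2(\R)}\les\lambda^{-1}$. For every $z$ and every interval $I\subset\R$,
\begin{equation}\label{eq:Gz}
\|\Gamma_\lambda z\|_I\les\lambda^{-2/3}c_\lambda\|z\|_I+\sum_M\min(1,M/\lambda)\sup_{f,y}\|f_M(\cdot+y)z\|_I .
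\end{equation}
If $G$ is a locally Lipschitz function of $(u,v)$, then
\begin{equation}\label{eq:coef}
|G^{>\lambda}|+\lambda^{-1}|\pt G^{\le\lambda}|+\lambda^{-2}|\pt_tG^{\le\lambda}|\les\Gamma_\lambda .
\end{equation}
The same holds for $G^\circ$. It holds for $\chi G$ with $\Gamma_\lambda+\chi_\lambda$ on the right.
\end{lemma}

\begin{proof}
For $M>\lambda$, bound $|\Delta_yf_M|$ by the sum of its two terms. For $M\le\lambda$, use the fundamental theorem of calculus and $\pt_tf_M=i\pt^2f_M+\cL f_M$. The spatial derivatives give averages of translates of $|f_M|$ with weight $M|y|+M^2|y|^2$, whose integral against $m_\lambda$ is $O(M/\lambda)$. Since $\|\cL f_M\|_{L^\infty}\les M^{5/6}$, the terms $\cL f_M$ contribute $O(\lambda^{-7/6})$ in total. This pointwise bound gives \eqref{eq:Gz} and the estimate of $\Gamma_\lambda$.

The bound for $\chi_\lambda$ follows from $\|\Delta_y\chi\|_{L^2}\les|y|$. Each term in \eqref{eq:coef} is the modulus of an integral of $\Delta_yG$ against a kernel of size $O(m_\lambda)$. For $G^\circ$ we also use $\int\Gamma_\lambda\les\lambda^{-2/3}c_\lambda$.
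\end{proof}

We call the functions $\Theta=\chi G$ \emph{coefficients}. Next we define
\[
b_N^f=(a(f)^\circ)^{\le\sqrt N},\qquad\beta_N^f=\chi b_N^f,\qquad\cL_N^f=\cL+\beta_N^f\pt,
\]
and we omit the superscript when $f=u$. The function $b=b_N^f$ is real, has mean zero, and satisfies
\begin{equation}\label{eq:b}
|b|\les1,\qquad|\pt b|\les N^{1/2},\qquad|\pt_tb|\les N,\qquad\|\pt_tb\|_{L^\infty L^2}\les N^{2/3}.
\end{equation}

\begin{lemma}\label{lem:gauge}
If $|I|=N^{-2/3}$, then
\begin{equation}\label{eq:L4}
\|g\|_{L^4(I\times\T)}\les|I|^{1/8}\bigl(|I|^{-1/2}\|g\|_I+|I|^{1/2}\|\cL_N^fg\|_I\bigr).
\end{equation}
If $K\sim N$ and $|I|\gtrsim1/K$, then
\begin{equation}\label{eq:cov}
\|\cL_N^ff_K\|_I\les|I|^{1/2}c_Kc_{\sqrt K}.
\end{equation}
In particular, $\|f_K\|_{L^4(I\times\T)}\les|I|^{1/8}K^{-2/3}c_K$ when $K\sim N$ and $|I|=N^{-2/3}$.
\end{lemma}

\begin{proof}
By the energy inequality and \eqref{eq:b}, the bracket in \eqref{eq:L4} controls $\|g\|_{L^\infty(I,L^2)}$. Outside $[0,T]$ we apply Lemma \ref{lem:free} to $g$. On $I\cap[0,T]$ we apply it to $e^{i\theta}g$ with $\theta=\frac12\pt^{-1}b$. Indeed,
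\[
\cL(e^{i\theta}g)=e^{i\theta}\bigl(\cL_N^fg+(i\pt_t\theta+\pt^2\theta+i(\pt\theta)^2)g\bigr),
\]
and the potential is $O(N^{2/3})$ in $L^\infty$ by \eqref{eq:b}. This proves \eqref{eq:L4}.

For \eqref{eq:cov} we may assume that $K$ is large. We have
\[
\cL_N^ff_K=-\chi[P_K,b]\pt f-\chi P_K\bigl((a(f)^\circ)^{>\sqrt N}\pt f\bigr).
\]
The commutator involves only $f_M$ with $M\sim K$, and is $O(K^{-1/6}c_K)$ in $L^\infty L^2$. In the second term, by \eqref{eq:ff} and \eqref{eq:Gz}, the pieces $f_M$ with $M\sim K$ contribute
\[
\les|I|^{1/2}K^{1/3}c_K\bigl(K^{-1/3}c_{\sqrt K}+K^{-5/12}\bigr).
\]
If $M\not\sim K$, the frequency supports allow us to replace $\sqrt N$ by $\lambda=\max(M,K)/16$. The same estimates then give $|I|^{1/2}M^{1/3}\lambda^{-5/12}$, whose sum over $M$ is $O(|I|^{1/2}K^{-1/12})$. We conclude using $c_K\ge K^{-1/24}$.
\end{proof}

\subsection{Nonresonant interactions}
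Let $\|e\|_E=\|(1+|\tau|+\xi^2)^{1/2}\hat e\|_{L^2}$, so that $E\subset L^2L^\infty$. We also put
\[
[z]_M=M^{2/3}c_M^{-1}\sup_{f,y}\|f_M(\cdot+y)z\|,\qquad\text{so that}\quad\|\pt f_K\,z\|\les K^{1/3}c_K[z]_K .
\]

\begin{definition}\label{def:dec}
A \emph{decomposed function} is a sum $z=\sum_Nz_N$ with $z_N=g_N+e_N$, where $g_N$ and $e_N$ have spatial frequencies in the support of $P_N$. Its \emph{weights} and \emph{size} are
\[
y_N=\|g_N\|+N^{-2/3}\|\cL_Ng_N\|+\|e_N\|_E,\qquad
Y=\|y\|_{\ell^2}+\sup_N\Bigl\|\sum_{M\le N}z_M\Bigr\|_{L^\infty L^2}.
\]
\end{definition}

A subscript $S$ denotes a sum over a set $S$ consisting of one or two intervals of dyadic numbers.

\begin{lemma}\label{lem:dec}
A decomposed function, and each of its translates, satisfies the following.
\begin{enumerate}
\item $\|Q_\mu g_N\|\les(N/\mu)y_N$ and $\|Q_\mu e_N\|\les\mu^{-1/2}y_N$. Similarly, $\|Q_\mu f_K\|_{L^\infty L^2}\les(K/\mu)K^{-2/3}c_K$.
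\item $[g_S]_M+[e_S]_M\les M^{1/6}\|y\|_{\ell^2(S)}$. The factor $M^{1/6}$ can be dropped if $S$ contains no $N\sim M$.
\item $\|(\Gamma_\lambda+\chi_\lambda)z_S\|\les\lambda^{-1/2}c_\lambda Y$, $\|\Gamma_\lambda z_N\|\les(\lambda^{-2/3}c_\lambda+N^{-1/2})y_N$ and $\|\chi_\lambda z_N\|\les\lambda^{-1}Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\|\cL g_N\|\les Ny_N$ and \eqref{eq:Lf}.

For (ii), we have $[e_S]_M\les\|e_S\|_{L^2L^\infty}\les\|y\|_{\ell^2(S)}$. Any partition of $\R$ into intervals of equal length satisfies $\sum_I|I|n_I(g)^2\les\|g\|^2+|I|^2\|\cL g\|^2$. We apply the second case of Lemma \ref{lem:free} with $|I|=1/M$ to the sum of the $g_N$ with $N\le M/8$. We apply it with $|I|=1/N$ to each $g_N$ with $N\ge8M$; these products are almost orthogonal. For $N\sim M$, H\"older's inequality and Lemma \ref{lem:gauge} on intervals of length $N^{-2/3}$ give $[g_N]_M^2\les N^{1/3}y_N^2$.

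Part (iii) follows from (ii) and Lemma \ref{lem:Gamma}. The bounds in (i) and (ii) are translation invariant, so all three parts apply to translates.
\end{proof}

Put $C_0=2^{10}$, and fix a small absolute constant $\eps\ll1/C_0$. Below, $K_1$ is a dyadic number exceeding a large absolute constant.

\begin{lemma}\label{lem:nonres}
Let $K>K_1$ and let $\Theta$ be a coefficient. Let $z,z'$ be translates of decomposed functions of sizes $Y,Y'$. Suppose that their nonzero pieces all have $N\ge K/C_0$, or all have $N\le K/16$. Then
\[
\Bigl|\iint\Theta\,\pt f_K\,z\,\bar z'\Bigr|+\Bigl|\iint\Theta\,\pt f_K\,\bar z\,\bar z'\Bigr|\les c_K^2YY' .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dec}, the part $\Theta^{>\eps K}$ contributes at most
\[
K^{1/3}c_K[z]_K\|(\Gamma_{\eps K}+\chi_{\eps K})z'\|\les K^{1/3}c_K\cdot K^{1/6}Y\cdot K^{-1/2}c_KY' .
\]
The part $\Theta^{\le\eps K}$ contributes nothing in the second case. In the first case, only pieces $z_N,z'_{N'}$ with comparable $N,N'\gtrsim K$ interact. Of the three factors other than $\Theta$, two have the same conjugation. Call their frequencies $(\tau_1,\xi_1)$ and $(\tau_2,\xi_2)$, and call the third $(\tau_3,\xi_3)$. Then $\xi_1+\xi_2-\xi_3=O(\eps K)$ and $\tau_1+\tau_2-\tau_3=O(\eps^2K^2)$. Hence
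\[
(\tau_1+\xi_1^2)+(\tau_2+\xi_2^2)-(\tau_3+\xi_3^2)=-2\xi_1\xi_2+O(\eps KN).
\]
Since $|\xi_1\xi_2|\gtrsim KN$, one factor has modulation $\gtrsim KN$, and Lemma \ref{lem:dec}(i) gains $K^{-1}$. Placing $\pt f_K$ in $L^\infty$ by Bernstein's inequality, we get the bound $K^{1/3+1/2-1}y_Ny'_{N'}$. The sum over $N,N'$ is $O(K^{-1/6}YY')$.
\end{proof}

\subsection{Resonant interactions}
Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,1]$, and set
\[
w=\psi(t)(u-v),\qquad D=\|u-v\|_{L^\infty L^2}+\sup_{[0,T]}|\cP(u)-\cP(v)| .
\]
Let $\Pi_N=\phi(\tau/8N^2)P_N$. We decompose $w$ by $g_N=\Pi_Nw$ and $e_N=P_Nw-g_N$. From now on $y_N$ and $Y$ refer to $w$. They are finite because $w\in L^2H^{2/3}$ and $\cL w\in L^2H^{-1/3}$. Note also that $\|g_N\|_{L^\infty L^2}+\|u-v\|_{L^\infty L^2}\les Y$ and $\|g_N\|\les N^{-2/3}$.

A \emph{test function} is a sum $z=\sum_M(h_M+k_M)$ with the following properties. Both $h_M$ and $k_M$ have spatial frequencies in the support of $P_M$, the time frequencies of $h_M$ satisfy $|\tau|\le16M^2$, and
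\[
\sum_M\bigl(\|h_M\|^2+\|k_M\|_E^2\bigr)\les1,\qquad[h_S]_K\les1\quad\text{whenever }S\subset\{M\le K/8\}.
\]
The class is closed under conjugation. It contains $w/Y$ by Lemma \ref{lem:dec}(ii), and it contains the unit ball of $E$. By Bernstein's inequality it contains $N^{-1/2}\Pi_N\zeta$ for $\|\zeta\|\le1$. Given $K$, let $z^\lo$ be the sum of the pieces with $M\le K/C_0$, and let $z^\hi=z-z^\lo$. We have $[z^\lo]_K\les1$.

\begin{lemma}\label{lem:res}
Let $K>K_1$, let $\Theta$ be a coefficient, and let $z$ be a test function. Put $\tilde y_K=\sum_{N\sim K}y_N$ and $\kappa_K=c_K(c_{\sqrt K}Y+\tilde y_K)$. Then
\begin{align}
\iint\Theta\,\pt f_K\,w\,z^\lo&=O(\kappa_K),\label{eq:res1}\\
\iint\Theta\,\pt f_K\,\bar w\,z^\lo&=\int_\R\Bigl(\int\Theta z\Bigr)\Bigl(\int\bar w\,\pt f_K\Bigr)dt+O(\kappa_K).\label{eq:res2}
\end{align}
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt K$, $\Theta'=\Theta^{\le\lambda}$ and $g=\sum_{N\sim K}g_N$. We use repeatedly that $K^{-1/12}\les c_\lambda$.

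\emph{Step 1. Reductions.} The pieces $w_N$ with $N\not\sim K$ interact only with $\Theta^{>\eps K}$. By Lemma \ref{lem:dec}(iii), their sum contributes $O(K^{1/3}c_KK^{-1/2}Y)$. For $N\sim K$, the part $\Theta^{>\lambda}$ contributes
\[
\les K^{1/3}c_K[z^\lo]_K\|(\Gamma_\lambda+\chi_\lambda)w_N\|\les c_Kc_\lambda Y .
\]
We may then replace $w_N$ by $g_N$, since $\|e_N\|\les K^{-1}y_N$. Finally, we may replace each $k_M$ by $\phi(\tau/K)k_M$. Indeed, the total change in $z^\lo$ is $O(K^{-1/2})$ in $L^2$, while $\|\pt f_K\,g\|\les K^{1/2}c_K\tilde y_K$.

So we may use $\Theta'$, $g$ and the pieces $z'_M=h_M+\phi(\tau/K)k_M$ in place of $\Theta$, $w$ and the pieces of $z^\lo$.

\emph{Step 2. Large modulations.} The product $\Theta'z'_M$ has time frequency at most $16M^2+4K$, where $M\le K/C_0$. We estimate $\pt f_K$ in $L^\infty L^2$, $g$ in $L^2$, and $z_M'$ in $L^2L^\infty$, where its norm is $O(M^{1/2})$.

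In \eqref{eq:res1} the frequencies of $f_K$ and $g$ satisfy $\xi_1^2+\xi_2^2\ge K^2/4$, so one of them has modulation $\gtrsim K^2$. Lemma \ref{lem:dec}(i) gives the total bound $K^{1/3-1+1/2}c_K\tilde y_K$. This proves \eqref{eq:res1}.

In \eqref{eq:res2}, consider $M>K^{2/3}$. Then $|\xi_1-\xi_2|\ge M/4$, so $|\xi_1^2-\xi_2^2|\ge KM/8$ and one modulation is $\gtrsim KM$. These terms contribute
\[
\les\sum_{M>K^{2/3}}K^{1/3}c_KM^{-1}M^{1/2}\tilde y_K\les\kappa_K .
\]
It remains to treat $\iint Z\,\pt f_K\,\bar g$, where $Z=\Theta'z'$ and $z'=\sum_{M\le K^{2/3}}z'_M$.

\emph{Step 3. The mean of $Z$.} Pieces of $z$ with $M>K^{2/3}$ are orthogonal to $\bar\Theta'$, so $\int\Theta'(z'-z)=O(K^{-1/2})$ in $L^2_t$. By Lemma \ref{lem:Gamma}, $\int\Theta^{>\lambda}z$ is the sum of a term $O(K^{-1/3}c_\lambda)$ in $L^2_t$ and a term $O(K^{-1/2})$ in $L^1_t$.

On the other hand, $\int\bar g\,\pt f_K$ is $O(K^{1/3}c_KY)$ in $L^2_t\cap L_t^\infty$. It differs from $\int\bar w\,\pt f_K$ by $O(K^{-2/3}c_KY)$ in $L^2_t$. Hence $\int Z$ produces the main term of \eqref{eq:res2}, with error $O(\kappa_K)$.

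\emph{Step 4. The part $Z^\circ$.} Fix $N\sim K$ and put $\beta=\beta_N$. Since $\beta$ is real, a direct computation gives
\[
2i\,\pt(\pt f_K\,\bar g_N)=(\pt_t+i\pt^2+\beta\pt)(f_K\bar g_N)-(\cL_Nf_K)\bar g_N-f_K\overline{\cL_Ng_N}.
\]
With $H=\pt^{-1}Z^\circ$, integration by parts yields
\begin{equation}\label{eq:ibp}
2i\iint Z^\circ\pt f_K\,\bar g_N=\iint\bigl(\pt_tH-i\pt Z+\pt(\beta H)\bigr)f_K\bar g_N+\iint H\bigl((\cL_Nf_K)\bar g_N+f_K\overline{\cL_Ng_N}\bigr).
\end{equation}

We have $\|H\|_{L^2L^\infty}\les1$, so the term containing $\cL_Ng_N$ is $O(c_Ky_N)$. Write $\cL_Nf_K=\cL_N^ff_K+(\beta_N^u-\beta_N^f)\pt f_K$. The first part is supported in $[0,T]$. By \eqref{eq:cov} and $\|g_N\|_{L^\infty L^2}\les Y$, it contributes $O(c_Kc_\lambda Y)$. Bernstein's inequality gives $|\beta_N^u-\beta_N^f|\les K^{1/4}Y$. Since $\|g_N\|\les K^{-2/3}$, the second part contributes $O(K^{1/4+1/3-2/3}c_KY)$.

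For the first integral in \eqref{eq:ibp}, call a function $F$ \emph{good} if it is a sum of terms of three kinds:
\[
[F]_K\les K^{2/3},\qquad\|F\|_{L^2L^\infty}\les K^{2/3},\qquad\text{or}\qquad\|F\|_{L^1L^\infty}\les K^{1/2}.
\]
A good function satisfies $\iint Ff_K\bar g_N=O(\kappa_K)$. Since $[Z]_K\les1$ and $Z$ has frequency $\les K^{2/3}$, the function $\pt Z$ is good. By \eqref{eq:b} and $\|Z\|_{L^2L^\infty}\les K^{1/3}$, so is $\pt(\beta H)$.

It remains to show that $\pt_tH=\pt^{-1}(\pt_t\Theta'\,z'+\Theta'\pt_tz')^\circ$ is good. Recall that $F\mapsto\pt^{-1}F^\circ$ maps $L^1(\T)$ to $L^\infty(\T)$. We have $|\pt_t\Theta'|\les K(\Gamma_\lambda+\chi_\lambda)$. Thus $\pt_t\Theta'\,z'$ is the sum of a term $O(K^{2/3})$ in $L^2L^1$ and a term $O(K^{1/2})$ in $L^1L^1$. The contribution of the $k_M$ to $\pt_tz'$ is $O(K^{1/2})$ in $L^2$, and that of the $h_M$ with $M<8$ is $O(1)$.

For $8\le M\le K^{2/3}$, put $\lambda_M=\min(\lambda,M/8)$ and write
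\[
\Theta'\pt_th_M=\Theta^{\le\lambda_M}\pt_th_M+(\Theta'-\Theta^{\le\lambda_M})\pt_th_M .
\]
The first product has spatial frequency comparable to $M$, so its primitive satisfies $[\,\cdot\,]_K\les M^{-1}M^2[h_M]_K\les M$. These bounds sum to $O(K^{2/3})$. The second product vanishes unless $M<8\lambda$. In that case, by Lemma \ref{lem:Gamma}, it is the sum of a term $O(M^{4/3})$ in $L^2L^1$ and a term $O(M)$ in $L^1L^1$. These bounds sum to $O(K^{2/3})$ and $O(K^{1/2})$. Hence $\pt_tH$ is good.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Take $K_1\ge4K_0^2$. Then
\begin{equation}\label{eq:small}
\sum_{K>K_1}\kappa_K\les\eta Y,\qquad\sum_{K>K_1}c_K^2\le\eta^2,\qquad c_{\sqrt K}\le\eta\quad(K>K_1).
\end{equation}
We write $C_1$ for constants that may also depend on $K_1$. Since $\sigma>1$, the derivative $a_z$ is locally Lipschitz. Hence
\[
\alpha=\chi a(u),\qquad A=\chi\int_0^1a_z(v+\theta(u-v))\,d\theta,\qquad B=\chi a_z(u)
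\]
are coefficients. We have $d:=\chi(a(u)-a(v))=Aw+\bar A\bar w$ and $\pt\alpha=B\pt u+\bar B\pt\bar u$. The equation for $w$ is
\begin{gather}
\cL w=-\pt(\alpha^\circ w)+V+\psi'(u-v),\label{eq:w}\\
V=(B\pt u+\bar B\pt\bar u)w-(Aw+\bar A\bar w)\pt v+\Bigl(\int d\Bigr)\pt v .\notag
\end{gather}
All products are defined, since multiplication by $H^{2/3}$ preserves $H^{-1/3}$.

Let $\Omega=\pt(1-P_{\le K_1})$ and $p_f=\int\bar w\,\Omega f$. Since $\Omega$ is skew-adjoint, on $[0,T]$ we have $p_u-\bar p_v=\int\bar u\,\Omega u-\int\bar v\,\Omega v$. This equals $i(\cP(u)-\cP(v))+O(K_1D)$. Thus, on $[0,T]$,
\begin{equation}\label{eq:p}
|p_u-\bar p_v|\le C_1D,\qquad|p_u|\les1,\qquad|A-B|\les|w| .
\end{equation}

\emph{Step 1. The term $V$.} We claim that
\begin{equation}\label{eq:V}
\|V\|_{E^*}+\sup_NN^{-1/2}\|\Pi_NV\|\les\mathcal R:=\eta Y+C_1T^{1/2}D .
\end{equation}
We test $V$ against $z$, where $\|z\|_E\le1$, or $z=N^{-1/2}\Pi_N\zeta$ with $\|\zeta\|\le1$. The last term of $V$ contributes $O(T^{1/2}D)$, because $\|z\|_{L^2H^{1/3}}\les1$. In the other terms we expand $\pt u$ and $\pt v$ dyadically. The frequencies $K\le K_1$ contribute at most $C_1T^{1/2}D$.

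For $K>K_1$ we have $\|\pt f_K\,w\|\les K^{1/2}c_KY$. Moreover $\sum_KK^{1/2}\|z^\hi\|\les1$ for both kinds of $z$. So the parts $z^\hi$ contribute $O(\eta Y)$. By Lemma \ref{lem:res} and \eqref{eq:small}, the parts $z^\lo$ contribute $O(\eta Y)$ plus the time integral of
\[
\bar p_u\int\bar Bz-p_v\int\bar Az=\bar p_u\int(\bar B-\bar A)z+(\bar p_u-p_v)\int\bar Az .
\]
By \eqref{eq:p}, this integral is at most $C_1T^{1/2}D$. This proves \eqref{eq:V}.

\emph{Step 2. The size of $w$.} On the support of $\hat e_N$ we have $|\tau+\xi^2|\gtrsim1+|\tau|+\xi^2$. Hence, by \eqref{eq:w},
\[
\Bigl(\sum_N\|e_N\|_E^2\Bigr)^{1/2}\les\|\cL w\|_{E^*}\les D+\mathcal R .
\]
Next,
\[
\cL_Ng_N=-[\Pi_N\pt,\beta_N]w-\Pi_N\pt\bigl(\chi(a(u)^\circ)^{>\sqrt N}w\bigr)+\Pi_NV+\Pi_N(\psi'(u-v)).
\]
The kernel of $\Pi_N\pt$ is $O(Nm_N)$, and $|\Delta_y\beta_N|\les N^{1/2}|y_1|+N|y_0|+|\Delta_y\chi|$ by \eqref{eq:b}. So the commutator is $O(N^{1/2}D)$ in $L^2$.

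The second term is at most $C_1T^{1/2}D$ if $N\le K_1$. If $N>K_1$, the pieces $w_M$ with $M\not\sim N$ interact only with $(a(u)^\circ)^{>\eps N}$. Lemma \ref{lem:dec}(iii) therefore bounds this term by a constant times $N^{2/3}c_{\sqrt N}\tilde y_N+N^{1/2}c_NY$.

We multiply by $N^{-2/3}$ and take the $\ell^2$ norm, using \eqref{eq:small} and \eqref{eq:V}. This gives $Y\les D+\eta Y+C_1T^{1/2}D$. Choosing first $\eta$ and then $T_0$ small, we obtain $Y\les D$.

\emph{Step 3. The energy estimate.} By \eqref{eq:w},
\[
\tfrac12\|w(T)\|_{L^2}^2-\tfrac12\|w(0)\|_{L^2}^2
=\Re\iint\Bigl(B\,\pt u\,w\bar w-A\,\pt v\,w\bar w-\bar A\,\pt v\,\bar w\bar w+\Bigl(\int d\Bigr)\bar w\,\pt v\Bigr).
\]
Expand $\pt u$ and $\pt v$ again. The frequencies $K\le K_1$ contribute at most $C_1TD^2$. For $K>K_1$, in the first three terms write the product of the two factors $z_1,z_2\in\{w,\bar w\}$ as
\[
z_1z_2=z_1^\lo z_2+z_1z_2^\lo-z_1^\lo z_2^\lo+z_1^\hi z_2^\hi .
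\]
Lemma \ref{lem:res} applies to the first two products and Lemma \ref{lem:nonres} to the last two. The errors sum to $O(\eta Y^2)$. Put $Z_A=\int Aw$ and $Z_B=\int Bw$, so that $\int d=Z_A+\bar Z_A$. The main terms, together with the term containing $\int d$, give the time integral of
\[
\Re\bigl(Z_Bp_u-Z_Ap_v-2\bar Z_Ap_v+(Z_A+\bar Z_A)p_v\bigr)
=\Re\bigl((Z_B-Z_A)p_u+Z_A(p_u-\bar p_v)\bigr).
\]
By \eqref{eq:p}, this integral is at most $C_1TD^2$.

The same argument applies on $[0,t]$ for each $t\le T$. After decreasing $\eta$ and then $T_0$, we get $\|w(t)\|_{L^2}^2\le\|w(0)\|_{L^2}^2+D^2/16$ on $[0,T]$. Momentum is conserved by Lemma \ref{lem:mom}, whose proof does not use this subsection. The proposition follows. \qed

\section{Well-posedness and global existence}\label{sec:wp}

We use the $H^2$ theory of Ambrose and Simpson \cite[Theorem 1.2 and Section 4]{AS}, in the form recalled in \cite[Section 1]{HOV}. For $\varphi\in H^2$, \eqref{eq:main} has a unique maximal solution in $C([0,T^*),H^2)$, and its $H^2$ norm is unbounded if $T^*<\infty$. The same then holds for \eqref{eq:norm}.

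\subsection{Bounds for $H^2$ solutions}
For a large absolute constant $C_*$, define the envelope
\[
c_K(\varphi)=C_*\sum_N\min(K/N,N/K)^{1/24}\bigl(N^{2/3}\|\varphi_N\|_{L^2}+N^{-1/24}\bigr).
\]
The map $\varphi\mapsto c(\varphi)$ is Lipschitz from $H^{2/3}$ to $\ell^2$, and $c(P_{\le n}\varphi)\le c(\varphi)$. Let $\mathcal U$ be a sufficiently small $H^{2/3}$-neighborhood of a given datum, or a bounded subset of $H^r$ with $r>2/3$. Then the same $R$, $K_0$ and $T_0$ work in Proposition \ref{prop:key} for all envelopes $2c(\varphi)+2c(\varphi')$ with $\varphi,\varphi'\in\mathcal U$.

Let $\varphi\in H^2$ belong to $\mathcal U$, or be a truncation $P_{\le n}$ of an element of $\mathcal U$. Let $u$ be the $H^2$ solution of \eqref{eq:norm} with this datum. Suppose that $2c(\varphi)$ controls $u$ on $[0,T]$, where $T\le T_0$ and $T<T^*$. Spatial translates of $u$ are solutions with the same momentum, so
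\[
\|u(t,\cdot+h)-u(t)\|_{L^2}\le2\|\varphi(\cdot+h)-\varphi\|_{L^2}.
\]
For $K\ge2$ we integrate against the kernel of $P_K$, which has mean zero. For $K=1$ we use conservation of the $L^2$ norm. This gives, with an absolute constant,
\begin{equation}\label{eq:env1}
\|u_K\|_{L^\infty([0,T],L^2)}\le C\sum_N\min(1,N/K)\|\varphi_N\|_{L^2}.
\end{equation}
So $c(\varphi)$ itself controls $u$ if $C_*$ is large. The quantity $\sup_KK^{2/3}c_K(\varphi)^{-1}\|u_K\|_{L^\infty([0,T],L^2)}$ is continuous in $T$, because $u\in C([0,T^*),H^2)$. Hence \eqref{eq:env1} holds for all $T\le T_0$ with $T<T^*$.

Time translates of $u$ also have the same momentum. Applying Proposition \ref{prop:key} to $u(t+h)$ and $u(t)$ and letting $h\to0$, we get $\|\pt_tu(t)\|_{L^2}\le2\|\pt_tu(0)\|_{L^2}$. By the equation,
\begin{equation}\label{eq:H2}
\|u(t)\|_{H^2}\le C(R)\|\varphi\|_{H^2}.
\end{equation}
Therefore $T^*>T_0$.

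\subsection{Proof of Theorem \ref{thm:wp}}
Let $\varphi\in\mathcal U\cap H^s$, and let $u^n$ solve \eqref{eq:norm} on $[0,T_0]$ with datum $P_{\le n}\varphi$, $n$ dyadic. Momentum is Lipschitz on bounded subsets of $H^{1/2}$. So by Proposition \ref{prop:key}, $(u^n)$ is Cauchy in $C([0,T_0],L^2)$. By \eqref{eq:env1} it converges in $X_{T_0}$ to a solution $u$, which again satisfies \eqref{eq:env1}.

If $s\ge1$, then $|\cP(P_{\le2n}\varphi)-\cP(P_{\le n}\varphi)|\les\|\varphi\|_{H^1}\|\varphi_{2n}\|_{L^2}$. Hence $\|u^{2n}-u^n\|_{L^\infty L^2}\les\|\varphi_{2n}\|_{L^2}$. Writing $u=u^K+(u-u^K)$ and applying \eqref{eq:H2} to $u^K$, we find
\begin{equation}\label{eq:env2}
\|u_K\|_{L^\infty([0,T_0],L^2)}\le C(\|\varphi\|_{H^1})\sum_N\min(1,N^2/K^2)\|\varphi_N\|_{L^2}.
\end{equation}
Use \eqref{eq:env1} if $s<1$ and \eqref{eq:env2} if $1\le s<2$. They show that $u\in C([0,T_0],H^s)$, and that its high frequency tail in this space is uniformly small for data in a compact subset of $H^s$. Proposition \ref{prop:key} gives \eqref{eq:lip}, and with the tail bound it gives continuous dependence in $H^s$. For $s=2$, existence was proved in the previous subsection.

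Two solutions in $X_T$ are controlled by a common envelope. If their data agree, repeated use of Proposition \ref{prop:key} shows that they coincide. Finally we undo the translation \eqref{eq:frame}. The shift depends continuously on the solution, and translations act continuously on $H^s$, so these properties pass to \eqref{eq:main}. Part (iii) follows by taking for $\mathcal U$ a ball of $H^r$. \qed

\subsection{Proof of Corollary \ref{cor:global}}
The $H^r$ criterion follows from Theorem \ref{thm:wp}(iii). For $s\ge1$, the $L^2$ norm and the energy are conserved, by approximation with $H^2$ solutions. For $2\sigma<p<4\sigma+2$, Young's and the Gagliardo--Nirenberg inequalities give
\[
\|u\|_{H^1}^2\le C(\varphi)+C\|u\|_{L^{4\sigma+2}}^{4\sigma+2}\le C(\varphi)+C(\|u\|_{L^p})\|u\|_{H^1}^{2(4\sigma+2-p)/(p+2)} .
\]
The last exponent is less than $2$. This proves the $L^p$ criterion for these $p$, and hence for all larger $p$. For small data, the bound $|\mathcal E(u)-\frac12\|\pt u\|_{L^2}^2|\les\|u\|_{H^1}^{2\sigma+2}$ and a continuity argument keep the $H^1$ norm bounded, as in \cite[Section 3.3]{HOV}. \qed

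\section{Instability below $H^{2/3}$}\label{sec:ill}

We construct a quasi-periodic approximate solution with exponentially small error, and then a growing mode of the linearized equation. The notation of Section \ref{sec:diff} is no longer in force. Let $M$ be a large integer, and set
\[
K=M^2-M+1,\qquad J=1-M,\qquad\eps_1=M^{-2/3}\log M,\qquad\eps_2=K^{-2/3}\log M .
\]
Note that $J^2+M^2=2K-1$. We write $\tO(X)$ for a quantity bounded by $C(\log M)^CX$, where $C$ depends on $\sigma$ and $\rho$.

For $F=\sum F_{nl}e^{i(n\theta_1+l\theta_2)}$ on $\T^2$ we use the algebra norm $\|F\|=\sum2^{|n|+|l|}|F_{nl}|$. The function $a$ is real analytic near $\rho$, so $a$ and its derivatives act analytically on functions close to $\rho$ in this norm. Let $\mathcal B=\{(n,l):|n|,|l|\le M/100\}$.

\subsection{The background solution}
We look for $u^{\rm app}=e^{-i\omega_0t}U(Mx-\omega_1t,Kx-\omega_2t)$ with
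\[
U=\rho+\eps_1e^{i\theta_1}+\eps_2e^{i\theta_2}+V .
\]
Here $V$ has real coefficients supported in $\mathcal B'=\mathcal B\setminus\{(0,0),(1,0),(0,1)\}$. Let $D$ be the multiplier $\xi=nM+lK$. Let $\mu=a(U)_{00}$ and $a^\circ=a(U)-\mu$, and write
\[
\omega_0=\nu_0,\qquad\omega_1=M^2+\mu M+\nu_1-\nu_0,\qquad\omega_2=K^2+\mu K+\nu_2-\nu_0 .
\]
The $(n,l)$ component of \eqref{eq:main} is then
\begin{equation}\label{eq:bg}
(d_{nl}-\nu_{nl})U_{nl}+N_{nl}=0,\qquad N=a^\circ DU,
\end{equation}
where $d_{nl}=\xi^2-nM^2-lK^2$ and $\nu_{nl}=(1-n-l)\nu_0+n\nu_1+l\nu_2$.

\begin{lemma}\label{lem:bg}
There are $V$ and real $\nu_0,\nu_1,\nu_2$ solving \eqref{eq:bg} for all $(n,l)\in\mathcal B$, with
\[
\|V\|=\tO(M^{-7/3}),\qquad\|DV\|=\tO(M^{-1}),\qquad\nu_j=\tO(M^{-1/3}).
\]
\end{lemma}

\begin{proof}
We have $d_{n0}=M^2n(n-1)$ and $d_{n1}=nM(2K+nM-M)$. For other $l$, the term $(l^2-l)K^2$ dominates $d_{nl}$ on $\mathcal B$. Hence $|d_{nl}|\gtrsim M(M+|\xi|)$ on $\mathcal B'$.

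On the compact convex set $\|V\|\le M^{-2}$, $\|DV\|\le M^{-3/4}$, $|\nu_j|\le1$, consider the continuous map with components
\[
V_{nl}^{\rm new}=-\frac{N_{nl}}{d_{nl}-\nu_{nl}},\qquad\nu_0^{\rm new}=\frac{N_{00}}\rho,\qquad\nu_1^{\rm new}=\frac{N_{10}}{\eps_1},\qquad\nu_2^{\rm new}=\frac{N_{01}}{\eps_2}.
\]
They are real, because $a(U)=(U\bar U)^\sigma$ has real coefficients. Let $a^{(1)}$ be $a(\rho+\eps_1e^{i\theta_1})$ minus its mean. Then
\begin{equation}\label{eq:a1}
\|a^{(1)}\|=\tO(M^{-2/3}),\qquad\|a^\circ-a^{(1)}\|=\tO(M^{-4/3}).
\end{equation}
So $N=K\eps_2a^{(1)}e^{i\theta_2}+\tO(M^{-1/3})$. The first term is $\tO(1)$ and is supported in $l=1$, where $|d_{nl}|\gtrsim M^3$ on $\mathcal B'$. Hence $V^{\rm new}$ satisfies the asserted bounds.

Furthermore, $a^\circ_{00}=0$, $a^\circ_{0,-1}=\tO(M^{-4/3})$ and $a^\circ_{\pm1,\mp1}=\tO(M^{-2})$. This gives $\nu_j^{\rm new}=\tO(M^{-1/3}+M^{2/3}\|DV\|)$. So the set is mapped into itself, and Brouwer's theorem gives a fixed point. The bound on $DV$ then gives the bound on $\nu_j$.
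\end{proof}

\subsection{A growing mode}
We seek a solution of the linearized equation in the form
\[
w=e^{-i\omega_0t}(\zeta p+\bar\zeta\bar q),\qquad\zeta=\exp\bigl(iJx-i(J^2+\mu J+\lambda)t\bigr),\quad\lambda\in\mathbb C,
\]
where $p,q$ are functions on $\T^2$, evaluated at the same arguments as $U$. We label the coefficients of $p$ by $(+,n,l)$ and those of $q$ by $(-,n,l)$. On $p$ and $q$, let $D$ be the multiplier $\xi=J+nM+lK$. The linearized equation and its conjugate read
\begin{equation}\label{eq:lin}
(\mathcal D+\mathcal T)(p,q)=0 .
\end{equation}
Here $\mathcal D$ is diagonal, with entries $d^+_{nl}-\lambda-\nu_{nl}$ and $d^-_{nl}-\lambda-\nu_{nl}+2\nu_0$, and
\begin{gather*}
d^\pm_{nl}=\pm\xi^2-J^2-nM^2-lK^2,\\
\mathcal T(p,q)=\bigl(a^\circ Dp+(a_zp+a_{\bar z}q)DU,\ a^\circ Dq+(a_zp+a_{\bar z}q)D\bar U\bigr).
\end{gather*}
The derivatives of $a$ are evaluated at $U$. Let
\[
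\mathbf e_1=(+,0,0),\qquad\mathbf e_2=(+,1,1),\qquad\mathbf e_3=(-,1,-1),\qquad\mathbf e_4=(+,3,0)
\]
denote four modes and the corresponding basis vectors.

\begin{lemma}\label{lem:mode}
There are $\lambda$ with $(\log M)^{4/3}\les\Im\lambda\le|\lambda|\les(\log M)^{4/3}$, and $(p,q)$ supported in $\mathcal B$, that solve the components of \eqref{eq:lin} in $\mathcal B$. The largest of the coefficients of $\mathbf e_1,\dots,\mathbf e_4$ has modulus $1$, and the rest of $(p,q)$ has norm $o(1)$.
\end{lemma}

\begin{proof}
With $j=(n-1)M+1$, we compute
\begin{gather*}
d^+_{n0}=nM((n-3)M+2),\qquad d^-_{n0}=-(n^2-n+2)M^2-2(n-2)M-2,\\
d^\pm_{n,\pm1}=2Kj\pm j^2-J^2-nM^2 .
\end{gather*}
In the remaining cases the term $(\pm l^2-l)K^2$ dominates. Thus $d^\pm_{nl}$ equals $0,2,0,6M$ at $\mathbf e_1,\dots,\mathbf e_4$, and $|d_{nl}^\pm|\gtrsim M(M+|\xi|)$ at all other modes in $\mathcal B$.

Let $|\lambda|\le(\log M)^2$, and let $\mathcal G$ be $\mathcal D^{-1}$ composed with the projection onto these other modes. Since
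\[
\|\mathcal Ty\|\le\tO(M^{-2/3})\|Dy\|+\tO(M^{2/3})\|y\|,
\]
we have $\|\mathcal T\mathcal G\|=\tO(M^{-4/3})$. Solving for the other modes by a Neumann series reduces \eqref{eq:lin} on $\mathcal B$ to a $4\times4$ matrix $S(\lambda)$, holomorphic in $\lambda$. It is the block of
\[
\mathcal D+\mathcal T-(1+\mathcal T\mathcal G)^{-1}\mathcal T\mathcal G\mathcal T
\]
on $\mathbf e_1,\dots,\mathbf e_4$.

The last term is $\tO(M^{-1/3})$ on this block. Indeed, $\mathcal T\mathbf e_k=\tO(M^{2/3})$ for $k=1,4$. For $k=2,3$, by \eqref{eq:a1}, $\mathcal T\mathbf e_k=a^{(1)}D\mathbf e_k+\tO(M^{2/3})$. The first summand is $\tO(M^{4/3})$ and is supported in $l=\pm1$, where $|\xi|$ is comparable to $M^2$. So its image $y$ under $\mathcal G$ has $\|y\|=\tO(M^{-5/3})$ and $\|Dy\|=\tO(M^{1/3})$. This gives $\mathcal Ty=\tO(M^{-1/3})$, as required.

We now compute the block of $\mathcal T$. By Lemma \ref{lem:bg},
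\[
DU=M\eps_1e^{i\theta_1}+K\eps_2e^{i\theta_2}+\tO(M^{-1}),\qquad D\bar U=-\overline{DU}.
\]
For bounded $(n,l)$, the coefficients of $a(U)$, $a_z(U)$ and $a_{\bar z}(U)$ are $O(\eps_1^{|n|}\eps_2^{|l|})+\tO(M^{-7/3})$, with leading terms given by Taylor's formula at $\rho$. The differences between the indices of our four modes are $(0,0)$ and
\[
\pm(1,1),\quad\pm(1,-1),\quad\pm(0,2),\quad\pm(3,0),\quad\pm(2,-1),\quad\pm(2,1).
\]
It follows that all entries $\mathcal T_{jk}=(\mathcal T\mathbf e_k)_j$ are $\tO(M^{-1/3})$ except four. Up to the same error, these are
\begin{align*}
\mathcal T_{12}&=(K+1)a^\circ_{-1,-1}=\gamma,&\mathcal T_{13}&=K\eps_2(a_{\bar z})_{-1,0}=\gamma,\\
\mathcal T_{21}&=K\eps_2(a_z)_{1,0}=\gamma,&\mathcal T_{31}&=-K\eps_2(a_z)_{1,0}=-\gamma .
\end{align*}
Here $\gamma=\sigma(\sigma-1)\rho^{2\sigma-2}K\eps_1\eps_2$, because $a_{zz}(\rho)=a_{\bar z\bar z}(\rho)=\sigma(\sigma-1)\rho^{2\sigma-2}$. As $\sigma>1$, $\gamma$ is comparable to $(\log M)^2$. We have shown that
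\[
S(\lambda)=\begin{pmatrix}-\lambda&\gamma&\gamma&0\\ \gamma&2-\lambda&0&0\\-\gamma&0&-\lambda&0\\0&0&0&6M-\lambda\end{pmatrix}+\tO(M^{-1/3}).
\]
Consequently,
\begin{equation}\label{eq:cubic}
(6M)^{-1}\det S(\lambda)=2\gamma^2+2\lambda^2-\lambda^3+\tO(M^{-1/3}).
\end{equation}
By Rouch\'e's theorem, $\det S$ has a zero within distance $|\lambda_0|/10$ of $\lambda_0=(2\gamma^2)^{1/3}e^{2\pi i/3}$. Take a null vector whose largest entry has modulus $1$. The other modes then have norm $\tO(M^{-2}M^{4/3})=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ill}}
(i) Let $\delta=\exp(-M^{3/4})$ and $v^{\rm app}=u^{\rm app}+\delta w$. Let $u^M,v^M$ be the $H^2$ solutions with the same data as $u^{\rm app},v^{\rm app}$. By Lemma \ref{lem:bg} and the choice of $\eps_1,\eps_2$, these data tend to $\rho$ in $H^s$ for every $s<2/3$.

Because of the weights in our norm, the components of \eqref{eq:bg} and \eqref{eq:lin} outside $\mathcal B$ have total size $O(M^C2^{-M/100})$. On $[0,1]$ the terms quadratic in $\delta w$ are $O(\delta^2e^{(\log M)^2})$. So both approximate solutions satisfy \eqref{eq:main} with an error at most $\delta^{7/4}$ in $L^\infty([0,1],L^2)$. They are uniformly bounded, and their $x$-derivatives are $\tO(M^{2/3})$ in $L^\infty$.

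Let $f$ be $u^M$ or $v^M$, and let $h=f-f^{\rm app}$. Consider a time interval in $[0,1]$, starting at $0$, on which $\|h\|_{W^{1,\infty}}\le1$. The elementary $L^2$ energy estimate for differences, whose growth rate is bounded by the $L^\infty$ norms of the $x$-derivatives, gives
\[
\|h\|_{L^2}\le e^{M^{0.7}}\delta^{7/4}\le\delta^{3/2}.
\]
The same estimate for time translates of $f$ gives $\|\pt_tf(t)\|_{L^2}\le e^{M^{0.7}}\|\pt_tf(0)\|_{L^2}$. Hence $\|f\|_{H^2}+\|h\|_{H^2}\le e^{2M^{0.7}}$, and
\[
\|h\|_{W^{1,\infty}}\les\|h\|_{L^2}^{1/4}\|h\|_{H^2}^{3/4}=o(1).
\]
By continuity, both solutions exist on $[0,1]$, and $\|h\|_{L^2}\le\delta^{3/2}$ there.

The modes $\mathbf e_1,\dots,\mathbf e_4$ give $w$ the distinct spatial frequencies $1-M$, $K+1$, $K-1$ and $2M+1$. None of these has the form $nM+lK$ with $(n,l)\in\mathcal B$, so none occurs in $u^{\rm app}$. By Lemma \ref{lem:mode}, one of them, say $\xi$, satisfies
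\[
|\widehat{v^M}(t,\xi)|-|\widehat{u^M}(t,\xi)|\ge\tfrac12\delta e^{t\Im\lambda}-2\delta^{3/2}.
\]
The left side is unchanged by translations and phase rotations. We have $|\xi|\le2M^2$ and $\|u^M(0)-v^M(0)\|_{H^k}\les\delta M^{3k}$. Since $e^{t\Im\lambda}$ grows faster than any power of $M$, part (i) follows.

(ii) Now let $K$ be any large integer, and put $\eps=K^{-1/2}$. We seek an exact solution $u^K=e^{-i\nu_0t}U(Kx-\omega t)$, where
\[
U=\rho+\eps e^{i\theta}+V,\qquad V=\sum_{n\ne0,1}V_ne^{in\theta},\qquad\omega=K^2+\mu K+\nu_1-\nu_0,
\]
with real $V_n$ and with $\mu$ the mean of $a(U)$. As in \eqref{eq:bg}, the equation becomes
\[
\bigl(K^2n(n-1)-(1-n)\nu_0-n\nu_1\bigr)U_n+N_n=0,\qquad N=a^\circ DU,\quad D=-iK\pt_\theta .
\]
Consider the convex set $\sum n^2|V_n|\le1/K$, $|\nu_j|\le K^{1/2}$. It is compact for the norm $\sum|nV_n|+|\nu_0|+|\nu_1|$. In the unweighted $\ell^1$ norm we have $\|a^\circ\|\les\eps$ and $\|DV\|\le1$, so $\|N\|\les1$. Moreover $N_1=O(\eps)$, and
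\[
N_0=K\eps\,a^\circ_{-1}+O(\eps)=\sigma\rho^{2\sigma-1}+O(\eps).
\]
The map defined as in Lemma \ref{lem:bg} is continuous, and its values satisfy $\sum n^2|V_n^{\rm new}|\les K^{-2}$ and $|\nu_j^{\rm new}|\les1$. Schauder's theorem gives a fixed point, and $\nu_0=N_0/\rho\to\sigma\rho^{2\sigma-2}$. Finally, $u^K(0)\to\rho$ in $H^s$ for $s<1/2$, and $\int u^K(t)=\rho e^{-i\nu_0t}$. \qed

\section{Heuristic origin of the exponent $2/3$}\label{sec:heur}

This section is not used in the proofs. Near the constant $\rho$, two waves with frequencies $M$ and $1-M$ create in $|u|^{2\sigma}$ the term
\[
\sigma(\sigma-1)\rho^{2\sigma-2}\,\hat u(M)\hat u(1-M)\,e^{i(x-(2K-1)t)},\qquad K=M^2-M+1 .
\]
It travels at the group velocity of frequency $K$, so a gauge transform cannot remove it. Through this term, a perturbation at frequency $1-M$ exchanges energy with perturbations at frequencies $K\pm1$. For data of unit size in $H^s$, the coupling has strength
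\[
K|\hat u(M)||\hat u(K)|\approx K^{1-s}M^{-s}\approx M^{2-3s}.
\]
This is bounded exactly when $s\ge2/3$, and it appears as the factor $c_Kc_{\sqrt K}$ in Lemma \ref{lem:res}. The term is absent when $\sigma=1$, in agreement with \cite{Herr}. Cubic dispersion relations like \eqref{eq:cubic} are familiar from the free-electron laser instability \cite{BPN}.

\appendix
\section{Conservation of momentum}\label{sec:mom}

\begin{lemma}\label{lem:mom}
If $u\in X_T$ solves \eqref{eq:norm}, then $\cP(u(t))$ is constant.
\end{lemma}

\begin{proof}
We may assume $T\le1$, and it suffices to compare the times $0$ and $T$. We use the notation of Section \ref{sec:diff} with $v=u$ and any envelope controlling $u$; no smallness is needed. The increment of $\Im\int\bar u\,\pt P_{\le N}u$ over $[0,T]$ is
\[
i\sum_{K,K'}\iint\pt\bar u_{K'}\,[\alpha,P_{\le N}]\pt u_K,\qquad\alpha=\chi a(u).
\]
A term vanishes unless $\min(K,K')\les N\les\max(K,K')$.

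If $K\le K'/8$, only frequencies of $\alpha$ comparable to $K'$ occur, and this part of $\alpha$ is $O(K'^{-2/3})$ in $L^2$. By \eqref{eq:ff} without the factor $\Lambda^{1/4}$, the term is $O((K/K')^{1/3}c_Kc_{K'})$. The sum over $K'\gtrsim N$ tends to zero as $N\to\infty$. The case $K'\le K/8$ is symmetric.

There remain boundedly many terms with $K\sim K'$, both comparable to $N$. If $k_N$ is the kernel of $P_{\le N}$, then
\[
[\alpha,P_{\le N}]g(x)=\int_\R\int_0^1h\,k_N(h)\,\pt\alpha(x-\theta h)\,g(x-h)\,d\theta\,dh .
\]
So each term is at most $CN\sup|\iint\pt\alpha\,z\bar z'|$, where $z,z'$ range over spatial translates of $\psi u_K,\psi u_{K'}$. By \eqref{eq:cov}, the latter are decomposed functions with a single piece, with $e=0$, and of size $O(N^{-2/3})$.

Write $\pt\alpha=2\Re\sum_MB\,\pt u_M$ with $B=\chi a_z(u)$. The terms with $M\le K_1$ are $O(N^{-4/3})$ by Bernstein's inequality. For $M>K_1$ one of the two cases of Lemma \ref{lem:nonres} applies, and it gives $O(c_M^2N^{-4/3})$. The total is $O(N^{-1/3})$. Letting $N\to\infty$ proves the lemma.
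\end{proof}

\end{document}
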